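\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PUT}{\mathrm{PUT}}

\title{Optimal Private Discrete Distribution Estimation with Multi-bit Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a distribution on $v$ symbols from private messages that take at most $m=2^b$ values. Nam, Tan, and Lee found the first-order constant of the minimax mean squared error for $b=1$. Under maximal leakage, we give this constant in closed form for every $b$. Under $\epsilon$-local differential privacy, we give it in closed form for $m\le v/k+2$, where $k\approx v/(e^\epsilon+1)$ is the optimal subset size. This range includes two bits for all $v$ and $\epsilon$. We also show that the optimum for unlimited communication is first reached, for all but finitely many $\epsilon$, at $m=v/k+\Theta(\log k'/\log\log k')$, where $k'=k/\gcd(v,k)$. Thus $\log_2(e^\epsilon+\log v)+O(1)$ bits always suffice for exact optimality. Between the two ranges, the relative loss decays superexponentially in $m-v/k$. Under $(\epsilon,\delta)$-local differential privacy, we find the constant for unlimited communication, the number of messages that it requires, and the constant for $e^\epsilon\ge 6m$. Interaction improves none of these constants.
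\end{abstract}

\begin{IEEEkeywords}
Discrete distribution estimation, local differential privacy, maximal leakage, communication constraint, balanced families.
\end{IEEEkeywords}

\section{Introduction}
A client who does not trust a server can randomize its data before reporting it. \emph{Local differential privacy} (LDP) \cite{KLNRS} and \emph{maximal leakage} (ML) \cite{IWK} are two standard ways of limiting what the report reveals. Either requirement increases the error of statistical inference, and the least possible error is called the \emph{privacy-utility trade-off} (PUT). For discrete distribution estimation under $\epsilon$-LDP, Ye and Barg \cite{YB1,YB2} determined the PUT including its leading constant.

The length of the report is a second resource. With $b$ bits per client, the order of the error under $\epsilon$-LDP is known \cite{CKO}. Nam, Tan, and Lee \cite{NTL} determined the leading constant for $b=1$, under both $(\epsilon,\delta)$-LDP and ML. They posed the case $b>1$ as an open problem, and noted that their method would require the extreme points of the set of mechanisms, which are unknown.

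This paper treats an arbitrary number $m$ of messages. We solve the problem completely for ML. For $\epsilon$-LDP, we solve it for all but $O(\log\log v)$ values of $b$, and we determine within an additive constant the number of bits at which communication stops being a constraint. We also obtain exact results for $\delta>0$. The LDP converse does not list the extreme points. It bounds the error in terms of one number attached to a mechanism, and then restricts the values that this number can take at a vertex.

\subsection{Related works}
The subset selection scheme \cite{YB1} is optimal under $\epsilon$-LDP \cite{YB2}, but its reports are long. Block designs shorten them \cite{PNL}. Resolutions of block designs reduce the cost of exact optimality to $\log_2(v/\gcd(v,k))$ bits, and no resolution does better \cite{NPL}. This cost is $\log_2v$ when $v$ and $k$ are coprime. More recently, Pan \cite{Pan} obtained $\log_2(v(v-1)/2+1)$ bits with a single mechanism common to all clients. We work in the model of \cite{NTL,NPL}, where clients may use different mechanisms. By giving the blocks unequal weights, we reduce the cost for fixed $\epsilon$ from $\log_2 v$ to less than $\log_2\log_2v+O(1)$.

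Extremal LDP mechanisms are studied in \cite{KOV,HLM,NPL26,RVKS}, and \cite{GNCI} treats binary hypothesis testing with a limited number of outputs. For $v=2$, the mechanism in Theorem~\ref{thm:sat} with $\delta>0$ is the quaternary mechanism of \cite{KOV}. Hashing followed by randomized response appears in \cite{KBR,WBLJ}. We prove that its balanced form is exactly optimal for $m\le v/k$.

Several of our tools come from earlier work. The functional $G$ below, and its maximization over extreme points, are taken from \cite{YB2,NTL}. The van Trees argument for interactive protocols follows \cite{BHO}. Symmetrization by permutations is used in \cite{Pan,NPL26}, and the removal of shared randomness follows \cite{NTL}. Balanced families come from cooperative game theory \cite{Shapley}. The idea that Hadamard matrices produce $0/1$ linear systems with superexponentially large solutions is from Alon and Vu \cite{AV}; see \cite{Jain} for a discussion of the related range problem for determinants. Our construction must in addition reach a prescribed ratio $v/k$ with positive weights and integer cell sizes.

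\subsection{Paper outline}
Section~\ref{sec:model} formulates the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:int} introduces the interactive model. Sections~\ref{sec:conv} and~\ref{sec:ach} contain the converse and achievability proofs, and Section~\ref{sec:conc} lists what remains open. Two longer arguments are in the Appendix.

\subsection{Notations}
Let $[v]=\{1,\dots,v\}$ and $z_+=\max\{z,0\}$. The vectors $\one$, $\one_S$, and $e_x$ are the indicators of $[v]$, $S$, and $\{x\}$. A mechanism $Q$ is a row-stochastic matrix with columns $Q^y$. For $q\in\mathbb{R}_{\ge0}^v$ with mean $\bar q=\|q\|_1/v$, put
\begin{equation}
\phi(q)=\frac{\|q\|_2^2}{\|q\|_1},\qquad \chi(q)=\phi(q)-\bar q=\frac{\|q-\bar q\one\|_2^2}{v\bar q},
\end{equation}
with $\phi(0)=\chi(0)=0$. Both functions are convex and positively homogeneous, and $\phi(q)\le\max_xq_x$. Since $\|\cdot\|_2^2$ is strictly convex, $\phi(q+q')<\phi(q)+\phi(q')$ unless $q$ and $q'$ are proportional. For a function $g$ on $[0,1]$, we write $\hat g$ for its piecewise linear interpolation at the nodes $0,1/v,\dots,1$. All constants implied by $O$ and $\Theta$ are absolute.

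\section{System Model}\label{sec:model}
Clients $1,\dots,n$ hold i.i.d.\ samples $X_1,\dots,X_n$ from an unknown distribution $\theta$ on $[v]$, $v\ge2$. Client $i$ reports $Y_i\sim Q_i(\cdot|X_i)$.

\begin{definition}
Let $\epsilon,\gamma>0$ and $\delta\in[0,1)$. A mechanism $Q$ is \emph{$(\epsilon,\delta)$-LDP} if
\begin{equation}\label{eq:ldp}
\sum_y\big(Q(y|x)-e^\epsilon Q(y|x')\big)_+\le\delta\quad\text{for all }x,x',
\end{equation}
and it is \emph{$\gamma$-ML} if $\sum_y\max_xQ(y|x)\le e^\gamma$.
\end{definition}
Condition \eqref{eq:ldp} is the usual definition, imposed on all events. It agrees with the single-output condition of \cite{NTL} when there are two outputs or $\delta=0$.

Fix one privacy constraint and an integer $m\ge2$; a $b$-bit constraint means $m=2^b$. Let $\mathcal{Q}_m$ be the set of $v\times m$ mechanisms that satisfy the constraint, with zero columns allowed. Define
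\begin{equation}
\PUT_n=\inf_{Q_1,\dots,Q_n\in\mathcal{Q}_m}\ \inf_{\hat\theta_n}\ \sup_\theta\ \E\|\hat\theta_n(Y^n)-\theta\|_2^2,\qquad \PUT=\liminf_{n\to\infty}n\,\PUT_n .
\end{equation}

\section{Main Results}\label{sec:main}
Set
\begin{equation}
G(Q)=\sum_y\chi(Q^y)=\sum_y\phi(Q^y)-1,\qquad G^*=\max_{Q\in\mathcal{Q}_m}G(Q).
\end{equation}
The first theorem, proved by standard methods, reduces the problem to the evaluation of $G^*$.

\begin{theorem}\label{thm:red}
For either privacy constraint and all $v,m\ge2$,
\begin{equation}
\PUT=\lim_{n\to\infty}n\,\PUT_n=\frac{(v-1)^2}{v\,G^*}.
\end{equation}
The limit is the same for the interactive schemes of Section~\ref{sec:int}.
\end{theorem}

For LDP, let $\lambda=e^\epsilon-1$ and
\begin{equation}\label{eq:h}
h(t)=\frac{\lambda^2t(1-t)}{(1+\lambda t)^2}=\frac{\lambda^2}{4e^\epsilon}\left[1-\left(\frac{1-(e^\epsilon+1)t}{1+\lambda t}\right)^2\right].
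\end{equation}
Let $k$ be the smallest maximizer of $h(j/v)$ over $j\in[v]$, and let $h^*=h(k/v)$. The function $h$ is unimodal, and $h(t)>h(1-t)$ for $0<t<1/2$. Hence $k$ is $v/(e^\epsilon+1)$ rounded up or down, and $1\le k\le v/2$. For real $C>0$, define
\begin{equation}
a_C=\frac{1-\delta}{C+\lambda},\qquad s_C=\frac{\lambda+C\delta}{C+\lambda},\qquad g_C(t)=\frac{s_C^2\,t(1-t)}{a_C+s_Ct}.
\end{equation}
For $C\ge1$, write $v/C=K+\vartheta$ with $K=\lfloor v/C\rfloor$, and put
\begin{equation}
H_\delta(C)=C\,\hat g_C(1/C)=C\left[(1-\vartheta)\,g_C\!\left(\frac Kv\right)+\vartheta\, g_C\!\left(\frac{K+1}v\right)\right].
\end{equation}
If $v/C$ is an integer, then $H_\delta(C)=(C-1)s_C^2$.

\begin{theorem}[$\epsilon$-LDP]\label{thm:pure}
Let $\delta=0$.
\begin{enumerate}
\item If $m\le v/k+2$, then
\begin{equation}\label{eq:pure}
G^*=\max\left\{H_0(C):\ C\in\{m,\ m-1,\ m-\tfrac32,\ m-2\},\ 2\le C\le v\right\}.
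\end{equation}
In particular, $G^*=H_0(m)$ if $m\le v/k$.
\item If $m\ge v/k+d$ with $d\ge2$, then $(1-A_1d^{-A_2d})\,h^*\le G^*\le h^*$.
\item For every $m$, there are $v$ and $\epsilon$ with $v/k<3$ and $G^*\le(1-m^{-A_3m})\,h^*$.
\end{enumerate}
Here $A_1,A_2,A_3$ are positive absolute constants.
\end{theorem}

The point at which communication stops being a constraint is a combinatorial quantity.

\begin{definition}
Nonempty subsets $S_y$ of $[v]$ with weights $c_y>0$ form a \emph{balanced family} if $\sum_yc_y\one_{S_y}=\one$. Its \emph{total weight} is $C=\sum_yc_y$. Let $\mu(v,k)$ be the least number of sets in a balanced family of $k$-element sets.
\end{definition}

\begin{theorem}[Saturation]\label{thm:sat}
Let $\delta\in[0,1)$.
\begin{enumerate}
\item For every $m$, we have $G^*\le\delta(v-1)+(1-\delta)h^*$. Equality holds if
\begin{equation}\label{eq:thr}
m\ge\begin{cases}\mu(v,k)&\text{when }\delta=0,\\ v+\mu(v,k)&\text{when }\delta>0.\end{cases}
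\end{equation}
If $k$ is the unique maximizer of $h(j/v)$, then \eqref{eq:thr} is also necessary for equality.
\item For all integers $1\le k\le v/2$, with $k'=k/\gcd(v,k)$ and $\Lambda(z)=\log z/\log\log(z+2)$,
\begin{equation}\label{eq:mu}
\mu(v,k)=\frac vk+\Theta\big(\Lambda(k')\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[$(\epsilon,\delta)$-LDP]\label{thm:app}
Let $\delta\in(0,1)$ and $m\le v$. Then
\begin{equation}\label{eq:app}
H_\delta(m)\le G^*\le\max_{1\le C\le m}\big\{(m-C)\delta+H_\delta(C)\big\}.
\end{equation}
If $e^\epsilon\ge6m$, the two sides coincide and $G^*=H_\delta(m)$. If $e^\epsilon\le1+\sqrt\delta$, then
\begin{equation}\label{eq:small}
(m-1)\delta\left(1-\frac{1-\delta}{v-(m-1)\delta}\right)\le G^*\le(m-1)\delta .
\end{equation}
\end{theorem}

\begin{theorem}[ML]\label{thm:ml}
For all $v,m\ge2$ and $\gamma>0$, with $f=e^\gamma-m+1$,
\begin{equation}
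G^*=\begin{cases}e^\gamma-1-\dfrac{f(1-f)}{v-m+2-f}&\text{if }m-1<e^\gamma<m\le v,\\[2ex] \min\{e^\gamma,m,v\}-1&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

At $m=2$, Theorems~\ref{thm:pure} and~\ref{thm:ml} give the $\epsilon$-LDP and ML formulas of \cite{NTL}. Theorem~\ref{thm:app} gives their $(\epsilon,\delta)$ formula only for $e^\epsilon\ge12$. Since $v/k\ge2$, formula \eqref{eq:pure} always covers two bits. The candidate $C=m-3/2$ is needed: for $m=4$, $e^\epsilon=3/2$, and $5\mid v$, it is the only one that attains $h^*=1/24$.

For each $v$, the maximizer $k$ is unique for all but finitely many $\epsilon$. For those $\epsilon$, Theorem~\ref{thm:sat} shows that the least number of bits that attains the unconstrained $\epsilon$-LDP optimum is
\begin{equation}
\log_2\big(\min\{v,e^\epsilon\}+\Lambda(k')\big)+O(1).
\end{equation}
For any $\delta\in(0,1)$, however small, the corresponding number exceeds $\log_2v$.

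When $\delta=0$, only the range $v/k+2<m<v/k+O(\Lambda(k'))$ is left without a closed form. It contains $O(\log\log v)$ powers of two. Parts 2 and 3 of Theorem~\ref{thm:pure} show that the worst relative loss in this range is $\exp(-\Theta(d\log d))$ for large $d=m-v/k$.

We prove all lower bounds on the error first. We then construct mechanisms, which for LDP come from balanced families.

\section{Model with Interaction}\label{sec:int}
Let $U$ be public randomness and $R_i$ the private randomness of client $i$. These are independent of each other and of the data. In an \emph{interactive scheme}, clients write symbols from a finite alphabet on a public board for a bounded number of rounds. The next writer is determined by $U$ and the board. The symbol that client $i$ writes is a function of $U$, the board, and $(X_i,R_i)$. The estimator sees $U$ and the final transcript $\Pi$.

We impose the following constraint for each $i$. For every fixed value of $U$ and of $(X_j,R_j)_{j\ne i}$, the channel from $X_i$ to $\Pi$ belongs to $\mathcal{Q}_m$, up to relabeling and deletion of impossible outputs. This model includes that of Section~\ref{sec:model}, the shared randomness model of \cite{NTL}, and sequential schemes in which $Q_i\in\mathcal{Q}_m$ depends on earlier reports.

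\section{Converse}\label{sec:conv}
\subsection{From the estimation error to $G^*$}
\begin{proposition}\label{prop:vt}
The minimax error of interactive schemes is at least $(1-o(1))(v-1)^2/(nvG^*)$.
\end{proposition}
\begin{IEEEproof}
Write $\theta=\one/v+Vz$, where the columns of $V$ are an orthonormal basis of $\one^\perp$. Fix $\tau\in(0,1)$ and a cube of values of $z$ on which $\theta_x\ge(1-\tau)/v$ for all $x$. Put on this cube a prior $p$ that is a product of squared cosine densities. The van Trees inequality \cite{GL} states that every estimator satisfies
\begin{equation}\label{eq:vt}
\E\|\hat z-z\|_2^2\ge\frac{(v-1)^2}{\E\operatorname{Tr}I(z)+\int\|\nabla p\|_2^2/p},
\end{equation}
where $I$ is the Fisher information of the observation. The integral is finite and does not depend on $n$.

Condition on $U$. The event $\{\Pi=\pi\}$ has the form $\bigcap_i\{(X_i,R_i)\in\mathcal{A}_i(\pi)\}$. With $q_i^\pi(x)=\Pr((x,R_i)\in\mathcal{A}_i(\pi))$, its probability is $\prod_i\langle\theta,q_i^\pi\rangle$. The score is therefore $\sum_i\sigma_i$, where $\sigma_i=V^\top q_i^\Pi/\langle\theta,q_i^\Pi\rangle$. The identity $\sum_\pi\prod_l\langle\theta^{(l)},q_l^\pi\rangle=1$ holds for arbitrary distributions $\theta^{(1)},\dots,\theta^{(n)}$. Differentiating it in $\theta^{(i)}$ and $\theta^{(j)}$ gives $\E\langle\sigma_i,\sigma_j\rangle=0$ for $i\ne j$.

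Now fix $(X_j,R_j)_{j\ne i}$. The vectors $q_i^\pi$ for the transcripts consistent with these values are the columns of some $Q\in\mathcal{Q}_m$. The conditional mean of $\|\sigma_i\|_2^2$ is thus
\[
\sum_y\frac{\|V^\top Q^y\|_2^2}{\langle\theta,Q^y\rangle}\le\frac{v}{1-\tau}\sum_y\chi(Q^y)\le\frac{vG^*}{1-\tau}.
\]
Hence $\operatorname{Tr}I\le nvG^*/(1-\tau)$. Apply \eqref{eq:vt} to $\hat z=V^\top\hat\theta_n$, average over $U$, and let $n\to\infty$ and then $\tau\to0$.
\end{IEEEproof}

\subsection{A one-parameter bound for LDP}
\begin{lemma}\label{lem:col}
Let $a,s>0$ and $g(t)=s^2t(1-t)/(a+st)$. Then $\hat g$ is concave, $\hat g\le g$, and $a+st+\hat g(t)$ is nondecreasing. For $B\in[0,1]^v$,
\[
\chi(a\one+sB)\le\hat g(\bar B),
\]
with equality if $B$ is an indicator vector.
\end{lemma}
\begin{IEEEproof}
The first claims follow from
\begin{equation}\label{eq:id}
a+st+g(t)=2a+s-\frac{a(a+s)}{a+st}.
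\end{equation}
For indicator vectors, the equality is a direct computation. A general $B$ is a convex combination of indicators of sets of size $\lfloor v\bar B\rfloor$ or $\lceil v\bar B\rceil$, and $\chi$ is convex.
\end{IEEEproof}

\begin{proposition}\label{prop:one}
For $\delta\in[0,1)$, every $Q\in\mathcal{Q}_m$ satisfies $G(Q)\le(m-C)\delta+H_\delta(C)$ for some $C\in[1,m]$.
\end{proposition}
\begin{IEEEproof}
Let $\alpha_y=e^{-\epsilon}(\max_xQ(y|x)-\delta)_+$. Then $\alpha_y\le Q(y|x)\le e^\epsilon\alpha_y+\delta$ for all $x$. If every $\alpha_y$ is zero, then $G(Q)\le m\delta-1$, and $C=1$ works.

Otherwise, put $s=1-\sum_y\alpha_y$. If $\alpha_y>0$, the row that attains the maximum of column $y$ shows that $\lambda\alpha_y+\delta\le s$. Therefore $a=(s-\delta)/\lambda$ is positive and $c_y=\alpha_y/a\in[0,1]$. Let $C=\sum_yc_y$. The equations $Ca+s=1$ and $s=\lambda a+\delta$ give $a=a_C$ and $s=s_C$. Since $\lambda\alpha_y+\delta=c_ys+(1-c_y)\delta$, there are $B^y\in[0,1]^v$ with
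\begin{equation}\label{eq:dec}
Q^y=c_y(a\one+sB^y)+(1-c_y)\delta B^y .
\end{equation}
Averaging the row sums gives $\sum_yc_y\bar B^y\le1$. By convexity,
\[
1+G(Q)\le(m-C)\delta+\sum_yc_y\,\phi(a\one+sB^y).
\]
If $C\ge1$, Lemma~\ref{lem:col} and Jensen's inequality bound the last sum by $C(a+s/C+\hat g_C(1/C))=1+H_\delta(C)$. If $C<1$, the right side is at most $(m-C)\delta+C(a+s)=m\delta+Ce^\epsilon a\le m\delta+1-\delta$, so the claim holds with $C=1$.
\end{IEEEproof}

This is the upper bound in \eqref{eq:app}. Appendix~\ref{app:mono} shows that the maximum is at $C=m$ when $e^\epsilon\ge6m$. If $e^\epsilon\le1+\sqrt\delta$, then $s_C\le s_1\le\sqrt\delta$ for $C\ge1$. Hence $H_\delta(C)\le(C-1)s_C^2\le(C-1)\delta$, which gives the upper bound in \eqref{eq:small}.

\subsection{Vertices and their total weights}
Consider the polytope
\begin{equation}
\mathcal{P}=\Big\{(c,D)\in\mathbb{R}^m\times\mathbb{R}^{v\times m}:\ 0\le D_{xy}\le c_y\le1,\ \sum_yD_{xy}=1\Big\},
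\end{equation}
and write $C=\sum_yc_y\in[1,m]$. Let $J=\{y:0<c_y<1\}$ and $T_x=\{y:D_{xy}=c_y>0\}$. Call an entry \emph{free} if $0<D_{xy}<c_y$, and call a row \emph{rigid} if it has no free entry. A rigid row satisfies
\begin{equation}\label{eq:rigid}
\sum_{y\in T_x}c_y=1,\qquad\text{equivalently}\qquad\sum_{y\in T_x}(1-c_y)=|T_x|-1 .
\end{equation}

\begin{lemma}\label{lem:pert}
Let $(c,D)$ be a vertex of $\mathcal{P}$. If $\xi\in\mathbb{R}^m$ is supported on $J$ and $\sum_{y\in T_x}\xi_y=0$ for all rigid rows $x$, then $\xi=0$. For a vertex of a slice $\mathcal{P}\cap\{C=\mathrm{const}\}$, the same holds if also $\sum_y\xi_y=0$.
\end{lemma}
\begin{IEEEproof}
Add $\pm\tau\xi_y$ to $c_y$ and to every $D_{xy}$ with $y\in T_x$. Restore the sum of each nonrigid row by adjusting one free entry. For small $\tau>0$, both resulting points are feasible, and their midpoint is $(c,D)$.
\end{IEEEproof}

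\begin{lemma}\label{lem:vert}
Let $(c,D)$ be a vertex of $\mathcal{P}$, and let $d=m-C$.
\begin{enumerate}
\item If $d<2$, then $d\in\{0,1,3/2\}$.
\item Either $C$ is an integer, or it is a rational number with denominator at most $(2d)^d$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:pert}, every $y\in J$ lies in $T_x$ for some rigid row $x$. By \eqref{eq:rigid}, this $T_x$ is contained in $J$ and has at least two elements.

1) By \eqref{eq:rigid}, every rigid row has $|T_x|\le2$. Apply Lemma~\ref{lem:pert} with $\xi_y=c_y-1/2$ on $J$. It follows that $c_y=1/2$ on $J$, so $2d$ is an integer. The value $d=1/2$ would force $|J|=1$, which is impossible.

2) Assume $J\ne\emptyset$, and let $J_0=\{y\in J:c_y\le1/2\}$. Then $|J_0|\le2d$. A rigid $T_x$ contains at most one element of $J\setminus J_0$, so $J_0\neq\emptyset$. For each $y\in J\setminus J_0$, use one rigid row to express $c_y$ as $1$ minus a sum of coordinates in $J_0$, and substitute this into the other rigid rows. We obtain a system for $(c_y)_{y\in J_0}$ with coefficients in $\{0,\pm1\}$ and integer right side. Its solution is unique by Lemma~\ref{lem:pert}. Cramer's rule and Hadamard's determinant bound give a common denominator of at most $|J_0|^{|J_0|/2}\le(2d)^d$ for all the $c_y$.
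\end{IEEEproof}

\begin{IEEEproof}[Converse for Theorem~\ref{thm:pure}, parts 1 and 3]
Let $\delta=0$. By \eqref{eq:dec} with $D^y=c_yB^y$, the set $\mathcal{Q}_m$ is the image of $\mathcal{P}$ under
\[
Q^y=\frac{c_y\one+\lambda D^y}{C+\lambda}.
\]
On $\mathcal{P}$, the function $G$ is a convex function divided by a positive affine one. Its maximum is therefore attained at a vertex. Since $\sum_yc_y\bar B^y=1$, Lemma~\ref{lem:col} and Jensen's inequality give $G^*\le H_0(C)$, where $C$ is the total weight of that vertex.

For $\delta=0$, the definition of $H_0$ reads
\begin{equation}\label{eq:avg}
H_0(C)=\frac{(1-\vartheta)(1+\lambda\frac Kv)\,h(\frac Kv)+\vartheta(1+\lambda\frac{K+1}v)\,h(\frac{K+1}v)}{1+\lambda/C}.
\end{equation}
This is a weighted average of two values of $h$. For fixed $K$ it is a ratio of affine functions of $\vartheta$, hence monotone. By unimodality, $H_0\le h^*$ everywhere, and $H_0$ is nondecreasing on $[1,v/k]$.

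Let $m\le v/k+2$. By Lemma~\ref{lem:vert}, either $C\in\{m,m-1,m-3/2\}$ or $C\le m-2$. If $C\le\max\{2,m-2\}$, replace $C$ by this maximum. It is at most $v/k$ and is a candidate in \eqref{eq:pure}. If $C>v$, then $m>v$, which forces $k=1$ and $v\in\{m-1,m-2\}$. Then $v$ is a candidate and $H_0(v)=h^*$. In every other case, $C$ itself is a candidate. This proves the upper bound in \eqref{eq:pure}.

For part 3, take $k=(2m)^m+1$, $v=2k+1$, and $e^\epsilon+1=v/k$. By \eqref{eq:h}, $h(j/v)\le(1-1/(4k^2))h^*$ for $j\ne k$. The denominator of $C$ is less than $k$, so $C\neq v/k$ and $|v/C-k|\ge1/(mk)$. As $\lambda\le1$, the average \eqref{eq:avg} puts weight at least $1/(2mk)$ on indices other than $k$. Thus $G^*\le(1-1/(8mk^3))h^*$.
\end{IEEEproof}

\begin{IEEEproof}[Lower bound in \eqref{eq:mu}]
A balanced family of $k$-sets has total weight $v/k$, and every weight is at most $1$. Hence $d=\mu(v,k)-v/k\ge0$. By Carath\'eodory's theorem for cones, the indicators in a smallest family are linearly independent. So $c$ and $D^y=c_y\one_{S_y}$ form a vertex of $\mathcal{P}$ with $m=\mu(v,k)$. The denominator of $v/k$ is $k'$. For $k'\ge2$, Lemma~\ref{lem:vert} gives $(2d)^d\ge k'$, and so $d$ is at least a constant multiple of $\Lambda(k')$.
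\end{IEEEproof}

\subsection{Unlimited communication}
\begin{lemma}\label{lem:gini}
Let $N(q)=\sum_{x\ne x'}\min\{q_x,e^\epsilon q_{x'}\}$ and $\kappa=(v-1-h^*)/(v(v-1))$. For $q\in\mathbb{R}^v_{\ge0}$,
\begin{equation}\label{eq:gini}
\|q\|_1-\phi(q)\ge\kappa N(q).
\end{equation}
Equality holds only if $q$ is a multiple of some $e_x$, or of $\one+\lambda\one_S$ with $h(|S|/v)=h^*$.
\end{lemma}
\begin{IEEEproof}
For $q=\one+\lambda\one_S$, we have $N(q)=(v-1)\|q\|_1$ and $\phi(q)=\bar q\,(1+h(|S|/v))$. So the lemma holds for these vectors. When $|S|=k$, equality holds, $\phi(q)<e^\epsilon$, and $\|q\|_1\ge v+\lambda$. Together with $h^*>0$, this gives
\begin{equation}\label{eq:kappa}
\frac1{v+\lambda}<\kappa<\frac1v .
\end{equation}

The hyperplanes $q_x=e^\epsilon q_{x'}$ cut the orthant into cones on which $N$ is linear. The left side of \eqref{eq:gini} is superadditive, and strictly so for nonproportional vectors. It therefore suffices to prove the lemma on the extreme rays of these cones. On such a ray, the positive coordinates are connected by equations $q_x=e^\epsilon q_{x'}$, since otherwise one connected class could be rescaled separately.

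We may thus assume that $j$ coordinates equal $1$ and the others are at most $e^{-\epsilon}$. The case $j=v$ was treated above, so let $j<v$. Let $T\in[0,(v-j)e^{-\epsilon}]$ be the sum of the other coordinates. Then
\[
\|q\|_2^2\le j+e^{-\epsilon}T,\qquad N(q)\le j(j-1)+j(e^\epsilon+1)T+(v-j-1)T,
\]
and both are equalities at the two endpoints of the interval. Consequently, $\|q\|_1(\|q\|_1-\phi(q)-\kappa N(q))$ is at least
\[
P(T)=(j+T)^2-j-e^{-\epsilon}T-\kappa(j+T)\big(j(j-1)+(je^\epsilon+v-1)T\big).
\]
By \eqref{eq:kappa}, the leading coefficient $1-\kappa(je^\epsilon+v-1)$ is negative, so $P$ is strictly concave. Also $P(0)=j(j-1)(1-\kappa j)\ge0$, with equality only for $j=1$. At the right endpoint, $q$ is a multiple of $\one+\lambda\one_S$, where the lemma is known. Both claims follow.
\end{IEEEproof}

\begin{IEEEproof}[Converse for Theorem~\ref{thm:sat}, part 1]
Condition \eqref{eq:ldp} says that $\sum_y\min\{Q(y|x),e^\epsilon Q(y|x')\}\ge1-\delta$. Summing \eqref{eq:gini} over the columns gives
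\[
v-1-G(Q)\ge\kappa v(v-1)(1-\delta)=(1-\delta)(v-1-h^*),
\]
which is the claimed bound. It also gives the upper bound in part 2 of Theorem~\ref{thm:pure}.

Suppose that equality holds and $k$ is unique. Then \eqref{eq:ldp} is tight for all $x\ne x'$. Moreover, each nonzero column is a multiple of some $e_x$ or of some $\one+\lambda\one_S$ with $|S|=k$. Columns of the second kind contribute nothing to \eqref{eq:ldp}. Hence, for each $x$, the columns proportional to $e_x$ sum to $\delta e_x$. If $\delta>0$, this uses at least $v$ columns. The columns of the second kind sum to $(1-\delta)\one$, so their sets form a balanced family after rescaling. There are at least $\mu(v,k)$ of them.
\end{IEEEproof}

\subsection{Maximal leakage}
\begin{IEEEproof}[Converse for Theorem~\ref{thm:ml}]
We always have $1+G(Q)\le\sum_y\max_xQ(y|x)\le\min\{e^\gamma,m,v\}$.

Let $m-1<e^\gamma<m\le v$. A mechanism $Q$ is in $\mathcal{Q}_m$ exactly when $(c,Q)\in\mathcal{P}$ for some $c$ with $C=e^\gamma$. Since $G$ is convex, we may take a vertex of this slice. As $m-C<1$, equation \eqref{eq:rigid} shows that no rigid $T_x$ meets $J$. Lemma~\ref{lem:pert} then gives $|J|\le1$, so $c=(1,\dots,1,f)$ after relabeling. At a vertex, no row has two free entries. Each row therefore either puts mass $1$ on some $y<m$, or puts mass $1-f$ on some $y<m$ and mass $f$ on $m$.

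Let $i_y$ and $j_y$ count the rows of these two types for $y<m$. If all $j_y$ are zero, or if some $i_y$ is zero, then $\sum_y\max_xQ(y|x)\le m-1$. In that case $G(Q)\le m-2$, which is below the claimed value. Otherwise, choose $y$ with $j_y\ge1$. All the $i_{y'}$ are positive, so $i_y\le v-m+1$. Hence
\[
\phi(Q^y)=1-\frac{f(1-f)}{i_y/j_y+1-f}\le1-\frac{f(1-f)}{v-m+2-f}.
\]
The other columns contribute at most $m-2+f$ to $\sum_y\phi(Q^y)$.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
\subsection{From a mechanism to a scheme}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:red}]
By Proposition~\ref{prop:vt}, it remains to construct a noninteractive scheme. Let $Q$ attain $G^*$. For a permutation $\sigma$ of $[v]$, put $Q_\sigma(y|x)=Q(y|\sigma(x))$, and for each nonzero column put
\[
\eta(\sigma,y)=\frac{Q_\sigma^y}{\|Q_\sigma^y\|_1}-\frac{\one}v .
\]
Let $\sigma$ be uniform and $Y\sim Q_\sigma(\cdot|X)$. Consider the matrix whose $x$-th row is $\E[\eta+\one/v\mid X=x]$. It is stochastic, has trace $1+G^*$, and is invariant under simultaneous permutations of rows and columns. Therefore $\E\eta=\beta(\theta-\one/v)$, with $\beta=G^*/(v-1)$. By symmetry, $\E[\|\eta\|_2^2\mid X=x]$ does not depend on $x$, and averaging over $x$ shows that it equals $G^*/v$. So $\one/v+\eta/\beta$ is unbiased, with total variance at most $(v-1)^2/(vG^*)$.

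Now assign the permutations cyclically to $n'=v!\lfloor n/v!\rfloor$ clients, and average their values of $\one/v+\eta/\beta$. The result is unbiased. By the law of total variance, its error is at most $(v-1)^2/(n'vG^*)$.
\end{IEEEproof}

\subsection{Optimal LDP mechanisms}
A balanced family with total weight $C$ defines the mechanism
\begin{equation}\label{eq:mech}
Q^y=c_y\,(a_C\one+s_C\one_{S_y}).
\end{equation}
For $\delta=0$, it is $\epsilon$-LDP. For $\delta>0$, it is $(\epsilon,\delta)$-LDP if the family is a partition, because $s_C-\lambda a_C=\delta$. With $t_y=|S_y|/v$, we have $\sum_yc_yt_y=1$ and $G(Q)=\sum_yc_yg_C(t_y)$. Hence $G(Q)=H_\delta(C)$ whenever every $|S_y|$ is $K$ or $K+1$, where $K=\lfloor v/C\rfloor$.

\textbf{Case 1: integer $C\le\min\{m,v\}$.} Partition $[v]$ into $C$ sets of size $K$ or $K+1$. This attains the integer candidates in \eqref{eq:pure} and the lower bound in \eqref{eq:app}.

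\textbf{Case 2: $\delta=0$ and $2\le C=m-3/2\le v$.} The integer $2(v-KC)$ lies in $[0,2m-3)$. Write it as $2i+j$ with $0\le i\le m-3$ and $0\le j\le3$. Take $m-3$ disjoint sets of weight $1$, of which $i$ have size $K+1$ and the rest have size $K$. The uncovered set $S$ has $(3K+j)/2$ elements. Choose $k_1,k_2,k_3\in\{K,K+1\}$ with sum $3K+j$. Since $K\ge1$, the numbers $|S|-k_l$ are nonnegative, and they sum to $|S|$. Split $S$ into three pieces of these sizes, and give weight $1/2$ to the complement in $S$ of each piece. This family has $m$ sets and attains $H_0(m-3/2)$. Part 1 of Theorem~\ref{thm:pure} is proved.

\textbf{Case 3: $m$ satisfies \eqref{eq:thr}.} Let $Q_0$ be the $\epsilon$-LDP mechanism \eqref{eq:mech} built from $\mu(v,k)$ sets of size $k$, so that $G(Q_0)=h^*$. For $\delta>0$, use the matrix $(\delta I,\ (1-\delta)Q_0)$. It satisfies \eqref{eq:ldp} and has $G=\delta(v-1)+(1-\delta)h^*$. Part 1 of Theorem~\ref{thm:sat} is proved.

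\textbf{Case 4: $\delta>0$ and small $\epsilon$.} Take the columns $\delta e_1,\dots,\delta e_{m-1}$ and $\one-\delta\one_{[m-1]}$. This mechanism satisfies \eqref{eq:ldp}, and its value of $G$ is the left side of \eqref{eq:small}. Theorem~\ref{thm:app} is proved.

\subsection{Small balanced families}
The following lemma is proved in Appendix~\ref{app:had}.

\begin{lemma}\label{lem:had}
If $2k\le v\le3k$, then $\mu(v,k)=O(\Lambda(v))$.
\end{lemma}

\begin{IEEEproof}[Upper bound in \eqref{eq:mu}]
If $k'=1$, use a partition. Otherwise, group the symbols into cells of size $\gcd(v,k)$, which reduces the problem to $k=k'$. Take $\lfloor v/k\rfloor-2$ disjoint $k$-sets of weight $1$, and apply Lemma~\ref{lem:had} to the remaining symbols.
\end{IEEEproof}

\begin{example}
For moderate $v$, Euclid's algorithm already gives small families. Removing one set shows that $\mu(v,k)\le1+\mu(v-k,k)$ for $v\ge2k$. Taking complements shows that $\mu(v,k)=\mu(v,v-k)$. For $v=1000$ and $\epsilon=1$, we have $k=269$, and these two rules give $\mu(v,k)\le19$. So five bits are exactly optimal, whereas the resolutions in \cite{NPL} need $\log_21000$ bits.
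\end{example}

\begin{IEEEproof}[Lower bound in Theorem~\ref{thm:pure}, part 2]
By enlarging $A_1$, we may assume that $d$ is large. Let $N=\lfloor d^{A_2d}\rfloor$, so that $\Lambda(N^2)=O(A_2d)$. If $A_2$ is small enough and $k\le N^2$, then \eqref{eq:mu} gives $\mu(v,k)\le m$, and $G^*=h^*$.

Let $k>N^2$. Split $[v]$ into $v_1=\lceil vN/k\rceil$ cells whose sizes differ by at most one. By \eqref{eq:mu}, there is a balanced family in which each set is a union of $N$ cells, and the number of sets is at most $v/k+1+O(\Lambda(N))\le m$. Each set has size $N(v/v_1+O(1))=k(1+O(1/N))$. Since $k/v\le1/2$, each of $t_y$, $1-t_y$, and $1+\lambda t_y$ is within a factor $1+O(1/N)$ of its value at $k/v$. Thus $h(t_y)\ge(1-O(1/N))h^*$. Finally, for the mechanism \eqref{eq:mech}, $G(Q)$ is the average of the $h(t_y)$ with weights $c_y(1+\lambda t_y)/(C+\lambda)$.
\end{IEEEproof}

\subsection{Optimal ML mechanisms}
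\begin{IEEEproof}[Achievability for Theorem~\ref{thm:ml}]
If $L=\min\{e^\gamma,m,v\}$ is an integer, report the index of the block containing $X$ in a partition into $L$ nonempty blocks. This gives $G=L-1$.

Otherwise, $e^\gamma=j+f'$ with $j$ an integer, $0<f'<1$, and $j+1\le\min\{m,v\}$. If $m\ge j+2$, partition $[v]$ into nonempty sets $S_1,\dots,S_{j+1}$ and use the columns
\[
\one_{S_1},\ \dots,\ \one_{S_{j-1}},\quad f'\one_{S_j},\quad f'\one_{S_{j+1}},\quad(1-f')\one_{S_j\cup S_{j+1}} .
\]
Then $\sum_y\phi(Q^y)=\sum_y\max_xQ(y|x)=e^\gamma$.

If $m=j+1$, then $f'=f$. Use the columns $e_1,\dots,e_{m-2}$, $fe_v$, and $\one-\one_{[m-2]}-fe_v$. Their maxima sum to $e^\gamma$, and the last column has $\phi=1-f(1-f)/(v-m+2-f)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We determined the first-order PUT for every message size under maximal leakage. Under $\epsilon$-LDP, we determined it outside a window of $O(\log k'/\log\log k')$ message sizes, and we bounded the loss inside the window with the correct order of exponent. Under $(\epsilon,\delta)$-LDP, we determined it above the saturation threshold and for $m\le\min\{v,e^\epsilon/6\}$.

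We have not found a closed form for all LDP parameters. By Theorem~\ref{thm:sat}, a formula inside the window would determine $\mu(v,k)$ exactly, and we know $\mu(v,k)-v/k$ only up to a constant factor. For $\delta>0$ and $m\ge3$, the exact constant outside the two ranges above also remains open.

\appendices

\section{Proof of Lemma~\ref{lem:had}}\label{app:had}
Carath\'eodory's theorem gives $\mu(v,k)\le v$, so we may assume that $v$ is large. Let $t=k/v\in[1/3,1/2]$. We will split $[v]$ into $O(\Lambda(v))$ cells and construct a random union of cells. This union will always have $k$ elements, and it will contain each symbol with probability $t$. Then $\one$ lies in the cone generated by the indicators of its possible values. These indicators are constant on cells, so Carath\'eodory's theorem gives a balanced family with no more sets than cells.

\subsubsection*{Step 1: a first rounding}
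Write $v=240W+v_0$ with $0\le v_0<240$. Choose random integers $\xi\in\{\lfloor240t\rfloor,\lceil240t\rceil\}$ and $\zeta\in\{0,1\}$ with means $240t$ and $t$. The residual
\[
Z=k-\xi W-\zeta v_0
\]
takes at most four values. It satisfies $\E Z=0$ and $|Z|\le W+v_0\le2W$.

\subsubsection*{Step 2: the cell sizes}
Let $M$ be the power of two with $W/32<M\le W/16$. Let $r=2^\ell\ge4$ be the least power of two with $r^r\ge v$, so that $r=O(\Lambda(v))$. Define $p$ by $r^{p+1}\le M<r^{p+2}$. For large $v$, we have $3\le p<r$. Let $\mathsf{H}$ consist of $p+1$ columns of the Sylvester Hadamard matrix of order $r$, indexed by $0,\dots,p$, with column $p$ equal to all ones.

We form a list of nonnegative integers, called \emph{parts}. Different parts may have the same value.
\begin{enumerate}
\item The \emph{ladder} $\omega_0<\omega_1<\dots$, consisting of the powers of two from $r^{p-3}$ to $M$.
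\item The parts $\alpha_i=r^i$ for $0\le i<p$. We write $\alpha_p$ for the ladder part $r^p$.
\item The parts $\beta_j=\sum_{i=0}^p\mathsf{H}_{ji}\alpha_i$ for $j\in[r]$. They lie in $(0,2r^p)$.
\item For each value of $Z$, let $\rho=|Z|\bmod r^{p-3}$. Expanding the base-$r$ digits of $r^3\rho<r^p$ in binary gives sets $I_j\subseteq\{0,\dots,p-1\}$ with
\[
r^3\rho=\sum_{j=0}^{\ell-1}2^j\sum_{i\in I_j}\alpha_i .
\]
Include the parts $\sigma_j=2\sigma_{j+1}+\sum_{i\in I_j}\alpha_i$ for $0\le j<\ell$, where $\sigma_\ell=0$. Thus $\sigma_0=r^3\rho$. Include also the parts $\rho_j=2^j\rho$ for $0\le j<3\ell$, and write $\rho_{3\ell}$ for $\sigma_0$.
\end{enumerate}
The sums of the four groups are at most $2M$, $M$, $2M$, and $12r^p\le3M$. Their total is less than $W$, so we add one more part to make the total exactly $W$. Let $w\in\mathbb{Z}^R$ be the vector of parts. Then $R=O(r)$.

Since $|Z|<64M$, the number $|Z|$ is the sum of $\rho_0$, some distinct ladder parts below $M$, and at most $63$ copies of $M$. Multiplying this representation by the sign of $Z$ gives a random vector $z\in\mathbb{Z}^R$ with $\langle w,z\rangle=Z$ and $\|z\|_\infty\le63$.

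\subsubsection*{Step 3: cancelling the bias}
Let $\mathcal{U}=\{u\in\mathbb{Z}^R:\langle w,u\rangle=0,\ \|u\|_\infty\le3\}$. We claim that
\begin{equation}\label{eq:claim}
\E z\in3\operatorname{conv}(\mathcal{U}).
\end{equation}
The set $\mathcal{U}$ is finite and symmetric. By separation, it suffices to prove $\langle\psi,\E z\rangle\le3$ for every $\psi\in\mathbb{R}^R$ with $|\langle\psi,u\rangle|\le1$ on $\mathcal{U}$. We write $\psi(\cdot)$ for the coordinate at a named part. Since $\langle w,\E z\rangle=0$, we may subtract a multiple of $w$ from $\psi$ and assume that $\psi(M)=0$.

Every signed sum of the relations $2\omega_j-\omega_{j+1}=0$ belongs to $\mathcal{U}$. Hence $\sum_j|2\psi(\omega_j)-\psi(\omega_{j+1})|\le1$. By the triangle inequality and $\psi(M)=0$,
\begin{equation}\label{eq:ladder}
\sum_j|\psi(\omega_j)|\le1 .
\end{equation}
The relations that define the $\beta_j$ belong to $\mathcal{U}$. So do the relations $\alpha_{i+1}=\sum_j\mathsf{H}_{ji}\beta_j$ for $i<p$, which follow from $\mathsf{H}^\top\mathsf{H}=rI$. Combining them gives
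\[
|r\psi(\alpha_i)-\psi(\alpha_{i+1})|\le r+1 .
\]
Since $|\psi(\alpha_p)|\le1$, downward induction yields $|\psi(\alpha_i)|\le2$ for all $i$.

The relations that define the $\sigma_j$ now give $|\psi(\sigma_j)|\le2|\psi(\sigma_{j+1})|+2p+1$, with $\psi(\sigma_\ell)=0$. Therefore $|\psi(\sigma_0)|\le(2p+1)(r-1)\le2r^2$. Finally, $|\psi(\rho_j)|\le(1+|\psi(\rho_{j+1})|)/2$, so
\[
|\psi(\rho_0)|\le1+2r^2/r^3\le2 .
\]
Together with \eqref{eq:ladder}, this shows that $|\langle\psi,z\rangle|\le3$ for every value of $z$. This proves \eqref{eq:claim}.

\subsubsection*{Step 4: the random set}
By \eqref{eq:claim}, there is a random $u\in\mathcal{U}$ with $3\E u=\E z$. Put $n_i=\xi+z_i-3u_i$ for $i\in[R]$. Then $\E n_i=240t$ and $|n_i-240t|\le1+63+9$. Since $80\le240t\le120$, we have $0\le n_i\le240$.

Split $[v]$ into $240$ cells of size $w_i$ for each $i$, and one cell of size $v_0$. For each $i$, select $n_i$ of its $240$ cells uniformly at random. Select the last cell if $\zeta=1$. Every cell is selected with probability $t$, and the union always has $\xi W+Z+\zeta v_0=k$ elements. Hence $\mu(v,k)\le240R+1=O(\Lambda(v))$. \hfill$\blacksquare$

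\section{The Maximum in \eqref{eq:app} for $e^\epsilon\ge6m$}\label{app:mono}
Let $1\le C\le m\le v$, and define
\[
\omega=\frac{a_C}{a_C+s_C}=\frac{1-\delta}{e^\epsilon+(C-1)\delta},\qquad R_C(t)=\frac1{\omega+(1-\omega)t},\qquad\rho(C)=\hat R_C(1/C).
\]
By \eqref{eq:id} and $1-s_C=Ca_C$,
\[
m-1-\big[(m-C)\delta+H_\delta(C)\big]=(1-\delta)\big[m-C+\Phi(C)\big],\qquad\Phi(C)=\frac{C\,(C-2+\rho(C))}{C+\lambda}.
\]
The function $\Phi$ is continuous and piecewise smooth, so it suffices to show that $\Phi'\le1$ whenever $K<v/C<K+1$ for an integer $K\ge1$.

Since $1\le R_C(t)\le1/t$, the values of $R_C$ at the nodes $K/v$ and $(K+1)/v$ lie in $[1,2C]$. Hence $1\le\rho\le2C$. The function $\rho$ depends on $C$ through $1/C$ and through $\omega$.

The slope of $\hat R_C$ between the two nodes has absolute value at most $v^2/(K(K+1))$. So the dependence through $1/C$ contributes at most $(v/C)^2/(K(K+1))\le2$ to $\rho'$. At the nodes, $|\partial R_C/\partial\omega|\le4C^2$, and $|\omega'|\le e^{-2\epsilon}/4$. So the dependence through $\omega$ contributes at most $C^2e^{-2\epsilon}\le1$. Therefore $\rho'\le3$, and
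\[
\Phi'(C)=\frac{\lambda(C-2+\rho)}{(C+\lambda)^2}+\frac{C(1+\rho')}{C+\lambda}\le\frac{7C-2}{C+\lambda}\le1,
\]
because $\lambda\ge6C-1$. \hfill$\blacksquare$

\end{document}
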